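# Ultra-sparse spanners from an auction: a short deterministic distributed construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic CONGEST algorithm that computes, in a weighted $n$-vertex graph, a spanner with at most $n+n/t$ edges and stretch $O(t\log n)$ in $t\cdot\operatorname{polylog} n$ rounds. This reproves the main theorem of Bezdrighin et al. and removes its factor $2^{O(\log^* n)}$ from the stretch. The proof is self-contained and uses neither derandomization nor network decomposition. Its core is an auction among cluster centres, analysed with one potential function.

## 1. Introduction

**Model.** In the CONGEST model, the vertices of an undirected graph $G$ have distinct identifiers of $b=O(\log n)$ bits. In each round, every vertex may send $O(\log n)$ bits to each neighbour.

As in [1], edge weights $w(e)$ are non-negative and polynomially bounded. As usual, we take them to be integers in $[0,U]$ with $1\le U\le \operatorname{poly}(n)$. Real weights in $\{0\}\cup[1,U]$ can be rounded up at the cost of a factor 2 in the stretch. All vertices know $n,b,U$ and the parameter $t$.

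A subgraph $H$ is a *spanner of stretch $\alpha$* if $d_H(u,v)\le\alpha\, d_G(u,v)$ for all $u,v$. It suffices to check that $d_H(u,v)\le\alpha\, w(uv)$ for every edge $uv$ of $G$.

**Previous results.** Bezdrighin, Elkin, Ghaffari, Grunau, Haeupler, Ilchi and Rozhoň [1, Theorem 1.6] compute a spanner with $n+n/t$ edges deterministically in $t\cdot\operatorname{polylog} n$ rounds. The stretch is $O(t\log n\cdot 2^{\log^* n})$ for unweighted graphs and $O(t\log n\cdot 4^{\log^* n})$ for weighted graphs. Their proof combines five ingredients:

- the randomized spanner of Baswana and Sen [3];
- a pseudorandom generator of Gopalan and Yehudayoff [4];
- conditional expectations over a network decomposition [5];
- Pettie's scheme of $O(\log^* n)$ contraction phases [6];
- a reduction from ultra-sparse to sparse spanners.

Ghaffari et al. [2] replaced the generator by a multi-step derandomization based on pairwise independence. This makes the local computation efficient, but keeps the factor $2^{O(\log^* n)}$.

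Spanners can also be built from low-diameter clusterings [1, Theorem 1.7]. However, the simple deterministic CONGEST clustering of [7] has diameter $O(\log^3 n)$, and the much more involved one of [2] has diameter $O(\log n\log\log\log n)$. Neither reaches the stretch above.

Stretch $O(t\log n)$ was known for unweighted graphs using randomness [8]. Deterministic weighted spanners with $O(n)$ edges and stretch $O(\log n)$ are known in models with all-to-all communication [9].

**What is new.** We prove the following.

> **Theorem.** For every $t\ge1$, a deterministic CONGEST algorithm computes a spanner of a weighted $n$-vertex graph with at most $n+n/t$ edges and stretch $O(t\log n)$, in $O(t\log^8 n)$ rounds.

This contains both cases of [1, Theorem 1.6]. Taking $t=1$ gives the linear-size spanners of [1, Theorem 1.5]. Taking $t=\log^* n$ gives the $n+o(n)$ result in the abstract of [1]. To my knowledge the stretch bound is new for deterministic CONGEST algorithms, even in unweighted graphs. The separate results of [1] on $(2k-1)$-spanners and connectivity certificates are not treated here.

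The proof consists of three lemmas.

1. An auction produces $O(\log n)$ partitions into trees of depth $O(\log n)$. In at least one of them, half of the nodes have all their neighbours in their own tree. This is the main new idea.
2. A local buying rule turns these partitions into an unweighted spanner of linear size. Nobody needs to know which partition is the good one.
3. Contracting pieces of the minimum spanning forest handles weights and ultra-sparsity together.

The only outside facts used are Bertrand's postulate, the bound on the number of roots of a polynomial, and the cut property of minimum spanning forests. Constants and the exponent 8 are not optimized.

**Credit for ideas.** Clustering by shifted distances is due to Miller, Peng and Xu [10], who choose the shifts at random. It was applied to spanners in [8, 11]. Our prices are a form of multiplicative weights [12], our schedule is the polynomial set system used by Linial [13], and accepting offers above a threshold is reminiscent of [5]. Clustering along a minimum spanning tree at each weight scale is a known technique [14, 15, 16]. We implement it with size-capped Borůvka merging, as in [17], and the ruling-set procedure of [18]. Everything we need from these sources is proved below.

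Sections 2–4 give the construction and prove the size and stretch bounds. Section 5 counts rounds.

## 2. The auction

Let $Q$ be an unweighted multigraph with $N$ nodes, where $1\le N\le n$. Its nodes have distinct $b$-bit identifiers, and $d$ denotes its distance function. Given a partition of the nodes into clusters, call a node *interior* if all its neighbours lie in its own cluster. Otherwise call it a *boundary* node. Put
$$\Delta=1000\ln n+50,\qquad T=\lceil10\Delta\rceil+8001=O(\log n).$$

**Lemma 1.** *The algorithm below produces $T$ partitions of $Q$ into rooted trees of depth at most $2T$. In at least one of them, at least $N/2$ nodes are interior.*

### Clusters from shifts

Every node $u$ holds an integer *shift* $\delta_u$. The *score* of $u$ at $v$ is $\delta_u-d(u,v)$. Let
$$m(v)=\max_u\,\bigl(\delta_u-d(u,v)\bigr).$$
The *centre* $c(v)$ of $v$ is the maximizer with the largest identifier. Nodes with the same centre form a cluster.

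Suppose $c(v)=u\ne v$, and move from $v$ one edge along a shortest path to $u$. The score of $u$ rises by 1 and every other score rises by at most 1. So $v$ has a neighbour $v'$ with $c(v')=u$ and $m(v')=m(v)+1$. It chooses one such neighbour as its parent. This makes each cluster a tree rooted at its centre. Since $m(v)\ge\delta_v$, the depth of $v$ is
$$d(c(v),v)\le\delta_{c(v)}-\delta_v. \tag{1}$$

Each node $v$ has one or two *candidates*. The first is $c(v)$. A boundary node also picks one neighbour $v'$ in another cluster and takes $c(v')$ as its second candidate. The score of $c(v')$ at $v$ is at least $m(v')-1\ge m(v)-2$. Hence
$$\text{every candidate of $v$ has score at least } m(v)-2 \text{ at } v. \tag{2}$$

### The schedule

Fix a prime $q$ with $4b\le q\le 8b$. Let $f_u\in\mathbb F_q[z]$ be the polynomial of degree less than $b$ whose coefficients are the bits of $u$'s identifier. There are $q^2$ time *slots*, indexed by $\mathbb F_q^2$. Node $u$ is *open* in the $q$ slots $(z,f_u(z))$, $z\in\mathbb F_q$.

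For $u\neq u'$, the polynomial $f_u-f_{u'}$ is nonzero, so it has fewer than $b$ roots. Thus two distinct nodes are open together in at most $q/4$ slots.

### The algorithm

All shifts start at 0. The *price* of $u$ is always $p_u=0.999^{-\delta_u}$. Repeat the following $T$ times.

1. **Cluster.** Compute the clusters and candidates for the current shifts. Output this partition.
2. **Sell.** Give each node one coin, valid for this iteration only, and go through the slots in order. In each slot, every node that still has its coin offers it to one of its open candidates, if it has any. A node $u$ that is offered at least $p_u$ coins in this slot takes them and becomes a *winner*. Otherwise it rejects these offers, and the owners keep their coins.
3. **Update.** Every winner adds 50 to its shift, once, however many slots it won. Every other node subtracts 1 from its shift.

The idea is that a boundary node creates almost twice the demand of an interior node. If there are many boundary nodes, then either many coins are spent and the values $m(v)$ rise, or the total price is high and the update reduces it substantially. One potential measures both kinds of progress.

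### Proof of Lemma 1

**Depth.** A winner has $p_u\le n$, and hence $\delta_u\le1000\ln n$, before its update. So all shifts stay in $[-T,\Delta]$. By (1), all depths are at most $\Delta+T\le2T$.

**One iteration.** Let $S=\sum_v m(v)$ and $P=\sum_u p_u$ at the start of an iteration, and let $S',P'$ be the values at its end. Let $B$ be the number of boundary nodes and $x$ the number of coins spent. We prove three inequalities.

First, no value $m(v)$ drops by more than 1. If $v$ spent its coin, then one of its candidates won, so $m(v)$ rises by at least 48 by (2). Thus
$$S'\ge S-N+49x. \tag{3}$$

Second, the winners' prices sum to at most $x$. They are multiplied by $0.999^{-50}\le1/0.95<1.053$, and all other prices are multiplied by $0.999$. Thus
$$P'\le0.999\,P+0.054\,x. \tag{4}$$

Third, count rejected offers. Node $u$ rejects fewer than $p_u$ offers in each of its $q$ open slots, so there are at most $qP$ rejections. On the other hand, each of the $N-x$ nodes that never spend their coin is rejected in every slot in which it has an open candidate. There are at least $q$ such slots. For a boundary node there are at least $2q-q/4$, and at least $B-x$ boundary nodes never spend their coin. So $qP\ge q(N-x)+\tfrac34q(B-x)$, which gives
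$$P\ge N+\tfrac34B-2x. \tag{5}$$

**The potential.** Let $\Phi=S-800P$. By (3) and (4), and then by (5),
$$\Phi'-\Phi\;\ge\;-N+5.8\,x+0.8\,P\;\ge\;0.6\,B-0.2\,N+4.2\,x.$$
So an iteration with $B\ge N/2$ increases $\Phi$ by at least $N/10$.

Initially $\Phi=-800N$, and at all times $\Phi\le S\le\Delta N$. Since $T/10>\Delta+800$, some iteration has $B<N/2$. ∎

## 3. Unweighted spanners of linear size

Run $\lfloor\log_{4/3}n\rfloor+1$ *epochs*, starting from the graph $Q$ with all nodes unmarked. Each epoch does the following.

1. Apply Lemma 1 to the current graph.
2. Go through the $T$ partitions in order. Whenever a cluster $C$ has at least $|C|/4$ unmarked interior nodes, *buy* the edges of its tree and mark those nodes.
3. Delete all marked nodes.

**Lemma 2.** *The number of edges bought is at most four times the number of non-isolated nodes of $Q$. The ends of every edge of $Q$ are joined by a path of at most $4T$ bought edges.*

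*Proof.* A purchase costs $|C|-1$ edges and marks at least $|C|/4$ new nodes. If it costs anything, these nodes are not isolated in $Q$. Each node is marked only once, which proves the size bound.

Consider an epoch that starts with $N\ge 1$ nodes, and a partition of this epoch with at least $N/2$ interior nodes. After this partition is processed, each of its clusters $C$ has fewer than $|C|/4$ unmarked interior nodes. So at least $N/2-N/4$ nodes are marked. Each epoch therefore deletes at least a quarter of the remaining nodes, and in the end every node has been deleted.

Now take an edge $uv$, and consider the first time one of its ends, say $u$, is marked. Both ends are still present and $u$ is interior. So both lie in the tree being bought, which has depth at most $2T$. ∎

## 4. Weights and ultra-sparsity

Name each edge of $G$ by the identifiers of its ends. Order the edges by weight, breaking ties by name, and let $M$ be the minimum spanning forest for this order. The algorithm computes only parts of $M$.

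The *scales* are the numbers $W\in\{0,1,2,4,\dots,2^{\lceil\log_2U\rceil}\}$. Let $L=O(\log n)$ be the number of scales, and put
$$\tau=\lceil20t\rceil,\qquad s=\tau L.$$
Let $G_W$ be the spanning subgraph of $G$ formed by the edges of weight at most $W$.

At each scale we partition the vertices into rooted subtrees of $M$, called *pieces*. Let $Q_W$ be the unweighted multigraph obtained from $G_W$ by contracting these pieces and removing loops. A piece takes the identifier of its root.

**Lemma 3.** *In $O(s\log n)$ rounds per scale, one can compute pieces such that:*

*(a) each piece of scale $W$ has depth at most $2sb$ in hops and weighted diameter at most $2(\tau+1)W$;*

*(b) the graphs $Q_W$ have at most $5n/\tau$ non-isolated nodes in total, over all scales.*

*Proof.* Fix a scale $W$. Call a tree *finished* if it has at least $s$ vertices or no edge of $G_W$ leaves its vertex set. There are three stages.

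**Merge.** Start with the forest $F$ of single vertices. In each of $\lceil\log_2n\rceil$ phases, every unfinished tree of $F$ adds to $F$ its lightest outgoing edge. This edge lies in $G_W$, and by the cut property it lies in $M$.

A tree that is unfinished after a phase is a union of trees that were all unfinished before it. Each of them added an outgoing edge, so there are at least two of them. Thus an unfinished tree has at least $2^i$ vertices after $i$ phases, and in the end all trees are finished.

A phase takes $O(s)$ rounds. For $s$ rounds, count vertices from the leaves inwards: a vertex tells a tree neighbour the size of its own side once it has heard from all its other tree neighbours. In a tree with fewer than $s$ vertices, every vertex learns the size. A vertex that does not learn it therefore knows that its tree is large. Each small tree then finds its least identifier and its lightest outgoing edge in $G_W$ by flooding.

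**Make the trees shallow.** Start with $R=V(G)$. For $j=1,\dots,b$, remove from $R$ every vertex whose $j$th identifier bit is 0 and that is within $2s$ hops in $F$ of a current member of $R$ whose $j$th bit is 1.

Each value of $j$ takes $2s$ rounds of flooding and increases the hop distance from any vertex to $R$ by at most $2s$. Any two survivors differ in some bit, so they are more than $2s$ hops apart in $F$.

A breadth-first search in $F$ from all survivors now splits the vertices into rooted trees of depth at most $2sb$. Each tree contains all vertices within $s$ hops of its root in $F$. So it has at least $s$ vertices or is a whole tree of $F$. In both cases it is finished.

**Cut by weight.** Process each of these trees from the leaves up, in $O(sb)$ rounds. Each non-root vertex $v$ computes the total weight $a(v)$ of the subtree still attached below it. It cuts the edge to its parent if $a(v)>\tau W$. The resulting trees are the pieces.

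*Proof of (a).* The hop bound is inherited from the second stage. A path down from the root of a piece begins with an uncut edge, of weight at most $W$, to a child $v$. The rest of the path has weight at most $a(v)\le\tau W$. So the weighted radius is at most $(\tau+1)W$.

*Proof of (b).* Let $k_W$ be the number of cuts at scale $W$. A tree with $k\ge1$ cuts gives $k+1\le2k$ pieces. An uncut tree is finished, so it has at least $s$ vertices or is isolated in $Q_W$. Hence $Q_W$ has at most $2k_W+n/s$ non-isolated nodes.

Clearly $k_0=0$. For $W\ge1$, the piece below each cut has weight more than $\tau W$, and these pieces are disjoint subtrees of $M\cap G_W$. Summing a geometric series for each edge of $M$ gives
$$\sum_W k_W\;\le\;\frac1\tau\sum_{e\in M}\ \sum_{W\ge\max(1,\,w(e))}\frac{w(e)}W\;\le\;\frac{2n}\tau .$$
So the total number of non-isolated nodes is at most $4n/\tau+Ln/s=5n/\tau$. ∎

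### The spanner

For every scale $W$, compute the pieces and run the algorithm of Section 3 on $Q_W$. Let $H$ consist of all edges of all pieces, together with all bought edges.

**Size.** The pieces of all scales lie in the single forest $M$, so together they contribute fewer than $n$ edges. By Lemmas 2 and 3(b), at most $20n/\tau\le n/t$ edges are bought. Hence $|E(H)|\le n+n/t$.

**Stretch.** Let $uv$ be an edge of $G$, and let $W$ be the least scale with $W\ge w(uv)$. Then $W\le2w(uv)$, also when $w(uv)=0$. The pieces containing $u$ and $v$ are equal or adjacent in $Q_W$. By Lemma 2, they are joined by a path of at most $4T$ bought edges, each of weight at most $W$. This path visits at most $4T+1$ pieces. By Lemma 3(a),
$$d_H(u,v)\le4T\cdot W+(4T+1)\cdot2(\tau+1)W=O(t\log n)\cdot w(uv).$$

## 5. Round complexity

It remains to run Sections 2 and 3 on $Q_W$ using the network $G$. The root of each piece stores the state of the corresponding node. Define a *step* as follows.

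1. Every piece broadcasts one $O(\log n)$-bit message down its tree.
2. These messages are exchanged across the edges of $Q_W$.
3. Every piece collects at its root a sum or a maximum of $O(\log n)$-bit values. There is one value for each incident edge, computed from the edge's name and the two messages.

The pieces are disjoint trees of depth at most $2sb$, so a step takes $O(sb)$ rounds.

In $O(1)$ steps, a node can take a maximum over its neighbours' messages, select an edge to a neighbour whose message has a given property, or read the message across a selected edge. Also, every node can send a number along one selected edge, by naming that edge in its message, so that every node learns the sum of the numbers sent to it. Deleted nodes stay silent. These operations suffice:

- **Clustering takes $O(T)$ steps.** Node $v$ starts with the label $(\delta_v,\mathrm{id}(v))$. It repeatedly takes the lexicographic maximum of its own label and its neighbours' labels, the latter with first entry decreased by 1. As $d(c(v),v)\le2T$, after $2T$ steps its label is $(m(v),\mathrm{id}(c(v)))$. It then selects its parent edge and, if there is one, an edge to another cluster.
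- **A slot takes $O(T)$ steps.** A node knows from their identifiers which of its candidates are open. An offer to the second candidate first crosses the selected edge into that candidate's cluster. Offers are then summed up the cluster trees, and the decisions return by the same routes. Prices are never sent. Comparing a count with $(1000/999)^{\delta_u}$ is a local computation on $O(\log n)$-bit integers.
- **Buying takes $O(T)$ steps per partition.** Each cluster counts its nodes and its unmarked interior nodes, and broadcasts its decision.

There are $O(\log n)$ epochs, each with $T$ iterations of $q^2$ slots. So one scale needs $O(\log n\cdot T\cdot q^2\cdot T)=O(\log^5n)$ steps. Each step takes $O(sb)=O(t\log^2n)$ rounds, and this cost dominates that of Lemma 3. Running the $L=O(\log n)$ scales one after another takes $O(t\log^8n)$ rounds. This completes the proof of the Theorem. ∎

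## References

[1] M. Bezdrighin, M. Elkin, M. Ghaffari, C. Grunau, B. Haeupler, S. Ilchi, V. Rozhoň. Deterministic distributed sparse and ultra-sparse spanners and connectivity certificates. SPAA 2022. arXiv:2204.14086.

[2] M. Ghaffari, C. Grunau, B. Haeupler, S. Ilchi, V. Rozhoň. Improved distributed network decomposition, hitting sets, and spanners, via derandomization. SODA 2023. arXiv:2209.11669.

[3] S. Baswana, S. Sen. A simple and linear time randomized algorithm for computing sparse spanners in weighted graphs. *Random Structures & Algorithms*, 2007.

[4] P. Gopalan, A. Yehudayoff. Concentration for limited independence via inequalities for the elementary symmetric polynomials. *Theory of Computing*, 2020.

[5] V. Rozhoň, M. Ghaffari. Polylogarithmic-time deterministic network decomposition and distributed derandomization. STOC 2020. arXiv:1907.10937.

[6] S. Pettie. Distributed algorithms for ultrasparse spanners and linear size skeletons. *Distributed Computing*, 2010.

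[7] V. Rozhoň, B. Haeupler, C. Grunau. A simple deterministic distributed low-diameter clustering. SOSA 2023. arXiv:2210.11784.

[8] M. Elkin, O. Neiman. Efficient algorithms for constructing very sparse spanners and emulators. SODA 2017. arXiv:1607.08337.

[9] K. Cho, M. Dory, Y. Maus, T. de Vos. Deterministic distance approximation in MPC via improved hitting sets. arXiv:2606.03674, 2026.

[10] G. Miller, R. Peng, S. C. Xu. Parallel graph decompositions using random shifts. SPAA 2013.

[11] G. Miller, R. Peng, A. Vladu, S. C. Xu. Improved parallel algorithms for spanners and hopsets. SPAA 2015. arXiv:1309.3545.

[12] S. Arora, E. Hazan, S. Kale. The multiplicative weights update method: a meta-algorithm and applications. *Theory of Computing*, 2012.

[13] N. Linial. Locality in distributed graph algorithms. *SIAM Journal on Computing*, 1992.

[14] M. Elkin, S. Solomon. Fast constructions of light-weight spanners for general graphs. SODA 2013.

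[15] H. Le, S. Solomon. Near-optimal spanners for general graphs in (nearly) linear time. SODA 2022. arXiv:2108.00102.

[16] S. Chechik, T. Zhang. Constant-round near-optimal spanners in congested clique. PODC 2022.

[17] J. Garay, S. Kutten, D. Peleg. A sublinear time distributed algorithm for minimum-weight spanning trees. *SIAM Journal on Computing*, 1998.

[18] B. Awerbuch, A. Goldberg, M. Luby, S. Plotkin. Network decomposition and locality in distributed computation. FOCS 1989.
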